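\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Cl}{{\mathcal Cl}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\inv}{\operatorname{inv}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf On the limits in the fusion procedure\\ for the Sergeev superalgebra}
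\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jucys--Murphy idempotents of the Sergeev superalgebra are known to be values of one rational
function, evaluated variable by variable in a prescribed order. We prove that these evaluations
can be replaced by an arbitrary non-tangential limit if and only if the shape has at most three rows.
For every shape, we obtain the idempotents from a large class of orders of evaluation, and we
determine all ribbon tilings along which the function is regular. The results also hold for the
Hecke--Clifford superalgebra and give fusion formulas for the cyclotomic superalgebras of any level.
\end{abstract}

\section{Introduction}
\label{sec:int}

The {\em Sergeev superalgebra} $\Sc_n=\CC\Sym_n\ltimes\Cl_n$ of \cite{s} is obtained by letting
the symmetric group $\Sym_n$ permute the odd generators $c_1,\dots,c_n$ of the Clifford
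superalgebra $\Cl_n$, where $c_a^2=-1$ and $c_ac_b=-c_bc_a$ for $a\ne b$. Its simple modules are
labelled by the strict partitions $\la$ of $n$, drawn as shifted diagrams. A {\em standard barred
tableau} $\Uc$ is a standard filling of such a diagram in which entries off the main diagonal may
carry bars. If the entry $a$ lies in the box $(i,j)$, put $\ka_a=\pm\sqrt{(j-i)(j-i+1)}$, with
the minus sign for a barred entry. Kashuba, Molev and Serganova~\cite{kms} and, independently,
Li and Shi~\cite{ls} constructed the idempotent $e_\Uc\in\Sc_n$ on which the Jucys--Murphy elements
take the values $\ka=(\ka_1,\dots,\ka_n)$.

The {\em fusion procedure} recovers $e_\Uc$ from Nazarov's function \cite{n:ys,n:ci}
\begin{equation}\label{Phi}
\Phi(u)=\prod_{1\le a<b\le n}\Big(1-\frac{(a,b)}{u_a-u_b}+\frac{(a,b)\,c_ac_b}{u_a+u_b}\Big),
\qquad u=(u_1,\dots,u_n),
\end{equation}
whose factors are ordered lexicographically. Namely, by \cite[Thm~4.1]{kms},
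\begin{equation}\label{kms}
\Phi(u)\big|_{u_1=\ka_1}\big|_{u_2=\ka_2}\dots\big|_{u_n=\ka_n}=\frac{n!}{g_\la}\,e_\Uc,
\end{equation}
where $g_\la$ counts the unbarred standard $\la$-tableaux. Jing, Kashuba, Liu, Molev and
Zhang~\cite{jklmz} recently proved the analogous formula, with the same order of evaluation, for the
Hecke--Clifford superalgebra. Unless $\la$ is a single row, $\Phi$ is singular at $\ka$, and
\eqref{kms} describes one way of approaching this point. We ask which other ways give the same value.

For the symmetric group, the corresponding function is \eqref{Phi} without the Clifford terms,
and several ways are known. The procedure goes back to Jucys~\cite{j}. In the version of
Cherednik~\cite{c} and Nazarov~\cite{n:yc}, the variables in each row, or in each column, are moved
together, and the restricted function is regular. Grime~\cite{g:hf} proved the same for principal
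hooks and proposed a version for ribbons in \cite[Ch.~5]{g:th}. Consecutive evaluations were
introduced by Molev~\cite{m}. Procedures of Cherednik's type for the two superalgebras are due to
Nazarov~\cite{n:ys,n:ci} and to Jones and Nazarov~\cite{jn}.

Since the known versions agree, one might expect the same limit along any path which is not tangent
to the poles. For $\Sc_n$ this has to be measured in the coordinates $u_a^2$; see
Example~\ref{ex:21}. We say that $u\to\ka$ {\em non-tangentially} if the numbers
$|u_a^2-u_b^2|/\rho^2$ with $a\ne b$ stay away from zero, where
$\rho=\max_a|u_a^2-\ka_a^2|^{1/2}$. Our main result, Theorem~\ref{thm:limit}, shows that the
outcome is decided by the fourth part of $\la$. For non-tangential $u\to\ka$,
\begin{equation}\label{tri}
\begin{aligned}
&\Phi(u)\to \frac{n!}{g_\la}\,e_\Uc &&\text{if } \la_4=0,\\
&\Phi(u)\ \text{is bounded but has no limit}\qquad &&\text{if } \la_4=1,\\[0.4em]
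&\Phi(u)\ \text{is unbounded} &&\text{if } \la_4\ge 2.
\end{aligned}
\end{equation}
Thus the expectation is correct exactly for the shapes with at most three rows. It first fails at
$\la=(4,3,2,1)$. For the symmetric group it fails exactly when the diagram contains a $4\times4$
square (Remark~\ref{rem:sym}).

For larger shapes the path must therefore be special, and Theorem~\ref{thm:ribbon} provides such
paths for every $\la$. It shows that \eqref{kms} remains true for any order of evaluation in which
the boxes already evaluated always form a skew shape, or more generally a {\em closed} set in the
sense of Sec.~\ref{subsec:cal}. The order need not be related to $\Uc$, and whole ribbons may be
evaluated in place of boxes. The theorem also gives a necessary and sufficient condition on a
tiling of $\la$ by ribbons for the procedure of Cherednik's type to work.

We treat the Hecke--Clifford superalgebra along with $\Sc_n$, so the results strengthen those
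of \cite{jklmz} in the same way. Theorem~\ref{thm:idem} extends the fusion formulas to the
cyclotomic versions of both superalgebras with separated parameters. For an arbitrary path we give
an exact convergence criterion (Proposition~\ref{prop:crit}). However, our combinatorial condition on the
order of evaluation is only proved to be sufficient, and we find the exact rate of growth in
\eqref{tri} only for shapes with four rows.

The proofs identify the fusion function with a matrix coefficient of a principal series module.
This is a form of the duality of Yang--Baxter bases; cf.\ Lascoux, Leclerc and Thibon~\cite{llt}.
We expand the matrix coefficient using elements modelled on the homogeneous generators of the
quiver Hecke superalgebras \cite{kkt}. The resulting positivity problem is analogous to the
criterion for tight monomials in quantum groups \cite{r}, although no results from these
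theories are needed.

\section{Intertwiners and matrix coefficients}
\label{sec:mc}

In the {\em classical case} put $\ve=0$. In the {\em quantum case} put $\ve=q-q^{-1}$, where
$q\in\CC^\times$ is not a root of unity and a value of $\log q$ is fixed. The following notation
lets us treat both cases together:
\[
\begin{array}{l|cccc}
 & u^* & \ga(u) & \al(u,v) & Q(\si)\\ \hline
\text{classical}\ & -u & u^2 & 1/(v-u) & \si(\si+1)\rule{0pt}{1.2em}\\[0.2em]
\text{quantum} & \ u^{-1}\ & \ u+u^{-1}\ & \ \ve v/(v-u)\ &
\ 2\,(q^{2\si+1}+q^{-2\si-1})/(q+q^{-1}).
\end{array}
\]
Let $\Gc_n$ be generated by $\Cl_n$ and even elements $T_1,\dots,T_{n-1}$ which satisfy the braid
relations and
\[
T_a^2=1+\ve T_a,\qquad T_ac_a=c_{a+1}T_a,\qquad T_ac_b=c_bT_a\quad(b\ne a,a+1).
\]
In the classical case this is $\Sc_n$, with $T_a=s_a=(a,a+1)$. In the quantum case it is the
Hecke--Clifford superalgebra. The affine superalgebra $\Hc_n$ has additional commuting even
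generators $x_1,\dots,x_n$, invertible in the quantum case. We have $x_ac_a=c_ax_a^*$, the element
$x_b$ commutes with $c_a$ for $b\ne a$ and with $T_a$ for $b\ne a,a+1$, and
\[
x_{a+1}T_a=T_ax_a+1-c_ac_{a+1}\qquad\text{or}\qquad x_{a+1}=(T_a-\ve c_ac_{a+1})\,x_aT_a
\]
in the respective cases.

We recall some facts from \cite[Sec.~3]{n:ys} and \cite[Sec.~2, 3]{jn}; see also \cite{bk,k}.
The elements $T_w$, $w\in\Sym_n$, form a basis of $\Gc_n$ as a left $\Cl_n$-module. As a vector
space, $\Hc_n$ is the tensor product of $\Gc_n$ and the algebra of polynomials in the $x_a$. Here
and below, polynomials are Laurent polynomials in the quantum case. Set
\[
\be_a(u,v)=\al(u,v)+c_ac_{a+1}\,\al(u^*,v),\qquad \tau_a=T_a-\be_a(x_a,x_{a+1}).
\]
The intertwiners $\tau_a$ lie in a localization of $\Hc_n$. They satisfy the braid relations and
\begin{equation}\label{tau}
\tau_ax_b=x_{s_a(b)}\tau_a,\qquad \tau_ac_b=c_{s_a(b)}\tau_a,\qquad \tau_a^2=A(x_a,x_{a+1}),
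\end{equation}
where $A(u,v)=A(v,u)$ is the rational function of $\ga(u)$ and $\ga(v)$ given by
\begin{equation}\label{A}
A(u,v)=\frac{\big(\ga(v)-Q(\si-1)\big)\big(\ga(v)-Q(\si+1)\big)}{\big(\ga(v)-Q(\si)\big)^2}
\qquad\text{for}\quad \ga(u)=Q(\si).
\end{equation}
Note that
\begin{equation}\label{alga}
\al(u,v)\big(\ga(u)-\ga(v)\big)=\text{const}\cdot(u^*-v).
\end{equation}
Hence $\phi_a=\tau_a\,\big(\ga(x_a)-\ga(x_{a+1})\big)$ belongs to $\Hc_n$. We define $\tau_w$ and
$\phi_w$ by reduced decompositions. We write $l(w)$ for the length and $w_0$ for the longest
element, and say that $w$ {\em inverts} a pair $a<b$ if $w(a)>w(b)$.

The principal series module $M(u)=\Gc_n\,\xi$ is induced from the character $x_a\xi=u_a\xi$.
The $u_a$ may lie in an extension of $\CC$; we extend scalars without changing the notation.
Suppose that the $\ga(u_a)$ are distinct. Then $\tau_w\xi$ has weight
$wu=(u_{w^{-1}(1)},\dots,u_{w^{-1}(n)})$ and equals $T_w\xi$ plus terms of smaller length.
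Therefore $M(u)=\bigoplus_w\Cl_n\,\tau_w\xi$, and
\begin{equation}\label{act}
\tau_a\,\tau_w\xi=\begin{cases}\tau_{s_aw}\xi&\text{if } l(s_aw)>l(w),\\
A(u_{w^{-1}(a)},u_{w^{-1}(a+1)})\,\tau_{s_aw}\xi\quad&\text{otherwise.}\end{cases}
\end{equation}
In particular, if $A(u_a,u_b)=0$, then the summands for which $w$ inverts the pair $a<b$ span a
submodule. For $h\in\Hc_n$, define the {\em matrix coefficient} $E_u(h)\in\Cl_n$ by
\[
h\,\xi\in E_u(h)\,\xi+\bigoplus_{w\ne1}\Cl_n\,\tau_w\xi.
\]
It is rational in $u$, and $E_u(h\,P(x))=E_u(h)P(u)$ for every polynomial $P$. If $\{1,\dots,n\}$ is
cut into intervals and $h_i$ lies in the affine superalgebra attached to the $i$-th interval, then
\begin{equation}\label{mult}
E_u(h_1h_2\cdots)=E_u(h_1)E_u(h_2)\cdots,
\end{equation}
where each factor involves only the variables and Clifford generators of its interval.

Now put
\begin{equation}\label{F}
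R_a(u,v)=T_a-\be_a(v,u),\qquad F(u)=\prod_{1\le a<b\le n}R_{b-a}(u_a,u_b),
\end{equation}
with the lexicographic order of factors. If $\xi'$ is the generator of $M(w_0u)$, then
$\tau_{w_0}\xi'=F(u)\,\xi'$. So every reduced decomposition of $w_0$ gives a factorization of $F(u)$.
In the classical case, moving all transpositions in \eqref{F} to the right gives $F(u)=\Phi(u)\,w_0$.

\begin{lemma}\label{lem:dual}
Let $\Theta(y)\in\Cl_n$ be the coefficient of $T_{w_0}$ in $y\in\Gc_n$. The map which sends $y$
to the functional $g\mapsto\Theta(gy)$ is a linear isomorphism of $\Gc_n$ onto the space of left
$\Cl_n$-linear maps $\Gc_n\to\Cl_n$. It sends $F(u)$ to the restriction of $E_u$.
\end{lemma}

\begin{proof}
If $T_w$ occurs in $y$ and has maximal length, then $\Theta(T_{w_0w^{-1}}\,y)\ne0$. So the map is
injective, and the dimensions agree. The homomorphism $M(u)\to M(w_0u)$ with
$\xi\mapsto\tau_{w_0}\xi'$ takes $g\xi$ to $gF(u)\xi'$, and takes $\Cl_n\tau_w\xi$ into
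$\Cl_n\tau_{ww_0}\xi'$. Only $w=1$ contributes to the coefficient of $T_{w_0}$, whence
$\Theta(gF(u))=E_u(g)$.
\end{proof}

Thus any question about limits or evaluations of $F(u)$ is equivalent to the same question for
the functions $E_u(h)$, $h\in\Hc_n$.

\begin{lemma}\label{lem:rearr}
For $h\in\Hc_n$ and $w\in\Sym_n$ we have
\begin{equation}\label{rearr}
E_u(\phi_{w^{-1}}h\,\phi_w)=(-1)^{l(w)}\,w^{-1}\big(E_{wu}(h)\big)
\prod\big(\ga(u_a)-\ga(u_b)\big)^2A(u_a,u_b).
\end{equation}
The product is over the pairs inverted by $w$, and $w^{-1}$ permutes the Clifford generators.
\end{lemma}

\begin{proof}
The homomorphism $M(wu)\to M(u)$ taking the generator to $\phi_w\xi$ shows that the component
of $h\phi_w\xi$ in $\Cl_n\tau_w\xi$ is $E_{wu}(h)\,\phi_w\xi$. This is the only component which
$\phi_{w^{-1}}$ takes to $\Cl_n\xi$. It remains to apply \eqref{tau}.
\end{proof}

To study $E_u$ near a point $p=(p_1,\dots,p_n)$, call $\ga(p_a)$ the {\em colour} of the letter $a$.
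Choose a reduced decomposition $w=s_{a_r}\cdots s_{a_1}$ for each $w$. Starting from the word
$1\,2\dots n$, its $i$-th step interchanges the letters in positions $a_i$ and $a_i+1$.
Let $\psi_w\in\Hc_n$ be obtained by replacing $s_{a_i}$ with $T_{a_i}$ if these letters have the
same colour, and with $\phi_{a_i}$ otherwise.

\begin{lemma}\label{lem:psi}
For $h\in\Hc_n$ we can write $h\xi=\sum_w m_w(u)\,\psi_w\xi$, where the $\Cl_n$-valued rational
functions $m_w$ are regular at $p$. Hence
\begin{equation}\label{expand}
E_u(h)=m_1(u)+\sum_{w\ne1}m_w(u)\,E_u(\psi_w).
\end{equation}
Moreover, $E_u(\psi_w)=0$ unless $w$ preserves colours.
\end{lemma}

\begin{proof}
Up to sign and terms of smaller length, $\psi_w\xi$ equals $T_w\xi$ times the product of
$\ga(u_a)-\ga(u_b)$ over the inverted pairs of different colours. This product is nonzero at $p$,
which proves the first claim. Next, substitute $T_a=\tau_a+\be_a(x_a,x_{a+1})$ in $\psi_w$.
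Omitting an interchange of two letters of the same colour does not change the sequence of colours.
So $\psi_w\xi$ involves only those $\tau_y\xi$ for which $y$ and $w$ produce the same sequence of
colours.
\end{proof}

\section{Fusion along ribbons}
\label{sec:rib}

\subsection{Shapes and calibrated modules}
\label{subsec:cal}

To cover the cyclotomic superalgebras, we allow shapes with several components. Fix complex
parameters $\si^{(1)},\dots,\si^{(N)}$. Each is declared {\em ordinary} or {\em shifted}, and a
shifted parameter $\si$ must satisfy $Q(\si-1)=Q(\si)$. We assume that the parameters are
{\em separated}: all numbers $Q(\si^{(\nu)}+k)$ are distinct, where $k$ runs over the integers with
$|k|\le n$ for ordinary parameters and $0\le k\le n$ for shifted ones. A {\em shape} $\la$ is a
tuple of ordinary or shifted diagrams of the respective types, with $n$ boxes in total. The box
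$(i,j)$ of the $\nu$-th diagram has {\em content} $\si^{(\nu)}+j-i$. For $\Gc_n$ itself one takes
the single shifted parameter $0$, and separation is automatic.

The boxes of a given content form a {\em diagonal}. The main diagonal of a shifted component and
its boxes are called {\em special}. A {\em standard barred tableau} $\Uc$ is a standard filling of
$\la$ together with a choice of numbers $\ka_a$ such that $\ga(\ka_a)=Q(\si_a)$, where $\si_a$ is
the content of the box containing $a$. We fix $\Uc$ and identify boxes with their entries.
Separation has the following consequences.
\begin{itemize}
\item We have $\ka_a=\ka_a^*$ exactly for the special boxes.
\item We have $Q'(\si_a)\ne0$, because $Q'(\si)$ is proportional to $Q(\si+1)-Q(\si-1)$.
\item Two boxes have the same colour at $\ka$ exactly when they lie on one diagonal. For any other
two boxes, $A(\ka_a,\ka_b)=0$ exactly when $\si_a-\si_b=\pm1$.
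\end{itemize}

The boxes of contents $k$ and $k+1$ form a zigzag path $C_k$, which we call a {\em chain}. In a
shifted component we only take $k-\si^{(\nu)}\ge0$. Along a chain the two contents alternate and the
entries increase. Two boxes are {\em related} if they lie in a common chain, and are
{\em neighbours} if they share an edge.

A set of boxes $D\subseteq\la$ is {\em closed} if, together with any two boxes on one diagonal,
it contains all boxes of $\la$ in the square which they span. For instance, skew shapes are closed.
The connected components of a closed set are closed and have no contents in common.
A numbering of $D$ by $1,\dots,|D|$ is {\em standard} if it increases along each chain. In such a
numbering, two boxes of one diagonal are separated by at least one box, and by at least two unless
the diagonal is special. Given a standard numbering, let $W$ be the set of permutations which
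invert no related pair. Each box keeps its value $\ka_a$ when it is renumbered.

The next lemma is the usual construction of calibrated modules; cf.\ \cite{hks,jn,n:ys,w}.
We include a proof in the generality which we need.

\begin{lemma}\label{lem:cal}
Let $D$ be a closed set with a standard numbering. There is an $\Hc_{|D|}$-module $L$, free over
$\Cl_{|D|}$ with basis $\xi_w$, $w\in W$, such that $\xi_w$ has weight $w\ka$ and the $\tau_a$ act
by \eqref{act} with $u=\ka$. Here $\xi_w$ replaces $\tau_w\xi$, and $\xi_w=0$ for $w\notin W$.
\end{lemma}

\begin{proof}
Extend the action of $x_a$ and $\tau_a$ to $L$ by their commutation rules with the Clifford
generators. Adjacent entries of $w\ka$ have different colours, so the operators
$\be_a=\be_a(x_a,x_{a+1})$ and $T_a=\tau_a+\be_a$ are defined.

A defining relation involves at most two of the $T_a$. It suffices to check it on the span of the
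$\xi_w$ in one coset of the corresponding parabolic subgroup. Suppose that the positions permuted
with each other carry distinct colours. Then this span is the quotient of a principal series
module of the parabolic subalgebra by submodules of the kind described after \eqref{act}, so the
relation holds.

The only other case is the braid relation for $T_a,T_{a+1}$, when positions $a$ and $a+2$ hold
boxes of one special diagonal. The middle box is related to both, so $\tau_a$ and $\tau_{a+1}$ act
by zero. Expand the braid relation of $\Hc_{|D|}$ in the $\tau_y$. The coefficient of the identity gives
\[
\be_a\be_{a+1}\be_a-\be_{a+1}\be_a\be_{a+1}
=\big(\al(x_a,x_{a+2})+c_ac_{a+2}\,\al(x_a^*,x_{a+2})\big)
\big(A(x_{a+2},x_{a+1})-A(x_a,x_{a+1})\big).
\]
The last factor is $\ga(x_a)-\ga(x_{a+2})$ times a function regular at the weights in question.
By \eqref{alga}, the right hand side vanishes when $x_a=x_a^*=x_{a+2}$, as required.
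\end{proof}

Let $E^\circ(h)$ be the coefficient of $\xi_1$ in $h\,\xi_1\in L$. For $D=\la$, denote by
$F_\Uc\in\Gc_n$ the element which corresponds to $E^\circ$ under Lemma~\ref{lem:dual}. This will be
the common value of our procedures; we relate it to $e_\Uc$ in Sec.~\ref{sec:idem}.

Form the elements $\psi_w$ at the point $\ka$. Then
\begin{equation}\label{kill}
\psi_w\,\xi_1=0\quad\text{for } w\notin W,\qquad\qquad E^\circ(\psi_w)=0\quad\text{for } w\ne1.
\end{equation}
Indeed, at the first interchange of related boxes, these are adjacent in a standard numbering.
So they have different colours, and the factor $\phi_a$ gives zero. For $w\in W$ the vector
$\psi_w\xi_1$ is a multiple of $\xi_w$. Applying the homomorphism $M(\ka)\to L$ to the expansion in
Lemma~\ref{lem:psi}, we now get
\begin{equation}\label{m1}
E^\circ(h)=m_1(\ka).
\end{equation}
Relations \eqref{expand}, \eqref{kill} and \eqref{m1} prove the following criterion.

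\begin{prop}\label{prop:crit}
Let $u\to\ka$ along any sequence of points with distinct $\ga(u_a)$. Then $F(u)\to F_\Uc$ if and
only if $E_u(\psi_w)\to0$ for all $w\ne1$ which preserve each diagonal. \qed
\end{prop}

\begin{example}\label{ex:21}
Take the unbarred tableau of shape $(2,1)$ for $\Sc_3$, so that $\ka=(0,\sqrt2,0)$. The only
permutation to consider is $w=(1,3)$, with $\psi_w=\phi_1s_2\phi_1$. By \eqref{rearr},
$\Phi(u)\to6\,e_\Uc$ if and only if $A(u_1,u_2)/(u_1\pm u_3)\to0$ for both signs. This fails on a
generic straight line through $\ka$ in the coordinates $u_a$. Also, the consecutive evaluations
are undefined if $u_2$ is evaluated last.
\end{example}

\subsection{Ribbon tilings}
\label{subsec:til}

A {\em ribbon} is a connected set of boxes with distinct contents. Let $\la$ be the disjoint union
of ribbons $\theta_1,\dots,\theta_m$. Denote by $Z$ the germ at $\ka$ of the set of points with
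\[
\ga(u_a)=Q(\si_a+t_i)\qquad\text{for all } a\in\theta_i,
\]
where $t_1,\dots,t_m$ are small. On $Z$ we have $A(u_a,u_b)=0$ for neighbours in one ribbon.
Let $a_i$ be the box of least content in $\theta_i$; no other box of $\theta_i$ can be special.
Hence $Z$ is smooth, with coordinates $u_{a_1},\dots,u_{a_m}$, and $F$ restricts to a meromorphic
function $F_Z$. If all ribbons are single boxes, then $F_Z=F$.

Call two ribbons $\theta,\theta'$ a {\em singular pair} if they have common contents $k$ and $l$,
with $l-k\ge0$, such that $\theta\cup\theta'$ has no box of content $k-1$ between its two boxes of
content $k$, and no box of content $l+1$ between its two boxes of content $l$. Here ``between''
refers to the chains.

\begin{thm}\label{thm:ribbon}
{\rm(i)} If all unions $\theta_1\cup\dots\cup\theta_i$ are closed, then the following evaluations
can be made in turn, and
\[
F_Z\big|_{u_{a_1}=\ka_{a_1}}\big|_{u_{a_2}=\ka_{a_2}}\dots\big|_{u_{a_m}=\ka_{a_m}}=F_\Uc.
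\]
{\rm(ii)} The function $F_Z$ is regular at $\ka$ if and only if the tiling has no singular pair.
In that case $F_Z(\ka)=F_\Uc$.
\end{thm}

\begin{proof}
We begin with two lemmas on a closed set $D$ which is partitioned into connected closed subsets,
called {\em blocks}.

\begin{lemma}\label{lem:order}
The set $D$ has a standard numbering in which each block is an interval.
\end{lemma}

\begin{proof}
A block $B$ meets each chain in an interval of that chain, since $B$ is closed and connected.
The set $I(B)$ of those $k$ for which $B$ meets $C_k$ is also an interval. Hence two blocks $B,B'$
are comparable in $C_k$ for each $k\in I(B)\cap I(B')$. The comparison does not depend on $k$:
if $k-1$ and $k$ both lie in this intersection, then both blocks meet the diagonal $k$.

We have to show that the comparisons form no directed cycle. A shortest cycle has no chord, and so
it is a triangle because interval graphs are chordal. But three pairwise intersecting intervals
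have a common point $k$, and the three blocks are linearly ordered in $C_k$.
\end{proof}

Use such a numbering, and let $\Sym'$ be the Young subgroup preserving the blocks. Write each
permutation as $w=yw'$, with $w'\in\Sym'$ and $y$ of minimal length in $w\Sym'$. Choose the reduced
decompositions accordingly, so that $\psi_w\in\Hc_{|D|}\,\psi_{w'}$.

\begin{lemma}\label{lem:vanish}
Suppose that some blocks are ribbons whose variables are restricted as on $Z$. Suppose that the
other blocks have no contents in common, and that the variables of each of them undergo
restrictions and evaluations which turn its own functional $E_u$ into $E^\circ$. Then these
operations are well-defined on the functional $E_u$ of $D$. They send $E_u(\psi_w)$ to zero
whenever $w$ inverts a related pair inside a block.
\end{lemma}

\begin{proof}
Let $\Hc'$ be the parabolic subalgebra corresponding to $\Sym'$, and set
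\[
\Pi=\prod\frac{\ga(x_a)-\ga(u_b)}{\ga(u_a)-\ga(u_b)},
\]
with the product over the pairs $a<b$ in different blocks. For generic $u$, this operator fixes
$\Cl_{|D|}\tau_y\xi$ if $y\in\Sym'$ and kills it otherwise. Hence
\begin{equation}\label{par}
\Pi\,h\,\xi=h'(u)\,\xi\qquad\text{and}\qquad E_u(h)=E_u\big(h'(u)\big),
\end{equation}
where $h'(u)$ takes values in $\Hc'\cap\Gc_{|D|}$ and has no denominators except that of $\Pi$.
This denominator remains nonzero after our operations. By \eqref{par} and \eqref{mult}, they
therefore produce a well-defined functional $\widetilde E$ on the specialized module $M(u)$, and
$\widetilde E\circ\Pi=\widetilde E$.

Now let $w=yw'$ invert a related pair inside a block, so that $w'$ does too. Put
$J=\Hc'\psi_{w'}\xi$. Then $\widetilde E(J)=0$, because the factor in \eqref{mult} belonging to
that block vanishes. For a restricted ribbon this follows from \eqref{act}, and for an evaluated
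block from \eqref{kill}. Since $M(u)$ is induced from the $\Hc'$-module $\Hc'\xi$, we have
$\Hc_{|D|}J\cap\Hc'\xi=J$. Thus $\Pi\,\psi_w\xi\in J$, and $\widetilde E(\psi_w)=0$.
\end{proof}

To prove (i), we show by induction on $m$ that, for any disjoint ribbons with closed partial unions,
the evaluations turn the functional $E_u$ of $D=\theta_1\cup\dots\cup\theta_m$ into $E^\circ$.
This claim does not depend on the standard numbering of $D$. Indeed, two such numberings differ by
some $w\in W$. Their modules $L$ are isomorphic by a rescaling of the bases, with the new generator
going to $\xi_w$. So \eqref{rearr} also holds for $E^\circ$, and the scalar factor in it is regular
and nonzero at $\ka$.

Take as blocks $\theta_m$ and the components of $\theta_1\cup\dots\cup\theta_{m-1}$. The induction
hypothesis applies to each component. By Lemma~\ref{lem:vanish}, the first $m-1$ evaluations are
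well-defined.

We claim that each $w\ne1$ which preserves the diagonals inverts a related pair inside a block.
Suppose not, and choose $k$ such that $w$ is nontrivial on the diagonal $k$ and trivial on the
diagonal $k+1$. The diagonal $k$ of $D$ must then consist of the boxes of one component $B$ and
one box of $\theta_m$, which comes first or last. Let $a<a'$ be this box and the nearest box of $B$.
As $w$ keeps the order of the boxes of $B$ on this diagonal, $w(a)\ge a'$ and $w(a')\le a$.
The box $b$ of content $k+1$ between $a$ and $a'$ lies in $D$ and is fixed by $w$. So $w$ inverts
both $a<b$ and $b<a'$. But $b$ is a neighbour of $a$ and $a'$, and hence lies in $\theta_m$ or in $B$.
This contradiction proves the claim.

By Lemmas~\ref{lem:psi} and \ref{lem:vanish}, only the term $m_1(u)$ of \eqref{expand} survives the
first $m-1$ evaluations. It is regular at $\ka$, and \eqref{m1} completes the induction.

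We turn to (ii), taking the ribbons as blocks. By \eqref{rearr}, we may again use the numbering of
Lemma~\ref{lem:order}. In the resulting order of the ribbons, all partial unions are closed. So if
$F_Z$ is regular, its value is $F_\Uc$ by (i). The poles of $F_Z$ lie on the hypersurfaces
$t_i=t_j$. Since $Z$ is smooth, it suffices to test regularity at a generic point $p$ of each of their
components. Put $\theta=\theta_i$ and $\theta'=\theta_j$. At $p$, the boxes of equal colour are the
pairs of boxes of $\theta\cup\theta'$ with equal content.

Suppose that $\theta,\theta'$ is not a singular pair. A permutation $w\ne1$ preserving the colours
at $p$ swaps some of these pairs. Let $k,\dots,l$ be a maximal run of contents which are swapped.
Then $\theta\cup\theta'$ has a box of content $k-1$ between its boxes of content $k$, or one of
content $l+1$ between those of content $l$. This box is fixed by $w$, so it is inverted with both of
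them, and one of them lies in its ribbon. Apply Lemma~\ref{lem:psi} at $p$. Lemma~\ref{lem:vanish}
remains valid, since $\psi_{w'}=\phi_{w'}$ for $w'\in\Sym'$ at both $p$ and $\ka$. We get
$E_u(h)=m_1(u)$ on $Z$, which is regular at $p$.

For the converse we use the following observation, which will be needed again in
Sec.~\ref{sec:lim}.
\begin{quote}
$(*)$ Suppose that we are given linear orders on the intersections of a set of boxes with the chains,
and that they agree on the diagonals. Then they extend to a linear order of the set. If some disjoint
groups of boxes, each lying on one diagonal, are intervals in the given orders, then they can be kept intervals.
\end{quote}
Indeed, one treats each group as a single box and inserts the diagonals one after another.

Let $\theta,\theta'$ be a singular pair, with $l-k$ minimal. By minimality, the contents of the four
boxes of $\theta\cup\theta'$ alternate in each of the chains $C_k,\dots,C_{l-1}$. Interchange the
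middle two boxes in each of these chains; they belong to different ribbons. By $(*)$, we obtain
an order of $\theta\cup\theta'$ in which the two boxes of each content $k,\dots,l$ are adjacent.
List the remaining boxes after them in their original order, and let $w$ be the resulting
permutation. Let $h$ be the product of the $l-k+1$ generators $T_a$ at these adjacent positions.

By \eqref{mult}, $E_{wu}(h)$ is a product of $l-k+1$ factors $\be_a$ in different Clifford
generators, each with a simple pole at $p$. The scalar factor in \eqref{rearr} has one simple zero
for each of the $l-k$ interchanges. Its other factors are finite and nonzero at the generic point $p$.
So $E_u(\phi_{w^{-1}}h\phi_w)$ has a pole on $Z$, and hence so does $F_Z$.
\end{proof}

\begin{example}\label{ex:outside}
For each content $k$, choose one of the directions ``right'' and ``up''. Join every box of
content $k$ to its neighbour in that direction, if there is one. This gives a ribbon tiling; cf.\ the
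outside decompositions of \cite{hg}. If two boxes lie on one diagonal, then the box of the next content
joined to one of them lies between them. So there are no singular pairs, and $F_Z$ is regular.
The tilings by rows, by columns and by the principal hooks of an ordinary diagram are of this form.
\end{example}

\section{Fusion formulas for the idempotents}
\label{sec:idem}

For a shifted parameter, let $\ka^{(\nu)}$ be the unique solution of $\ga(u)=Q(\si^{(\nu)})$. Set
\[
f(u)=\prod_{\nu\ \rm shifted}\big(\ka^{(\nu)}-u^*\big)
\prod_{\nu\ \rm ordinary}\big(\ga(u)-Q(\si^{(\nu)})\big).
\]
The {\em cyclotomic superalgebra} $\Hc_n^f$ is the quotient of $\Hc_n$ by the ideal generated by
$f(x_1)$. It is finite-dimensional; see \cite{bk,k}. Let $e_\Uc\in\Hc_n^f$ be the polynomial in the
$x_a$ which projects onto their joint generalized eigenspace with eigenvalue $\ka$. It is nonzero,
since $f(x_1)$ annihilates the module $L$ of $\la$. Introduce the polynomials in $u$
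\[
Y_a(u)=\frac{f(u)-f(x)}{x^*-u^*}\Big|_{x=x_1}\,T_1\cdots T_{a-1}
\]
and the {\em fusion function}
\begin{equation}\label{Phif}
\Phi^f(u)=F(u)\,Y_n(u_n)\cdots Y_1(u_1).
\end{equation}
The use of such a difference quotient comes from the work of Ogievetsky and Poulain
d'Andecy~\cite{op} on cyclotomic Hecke algebras. For the single shifted parameter $0$ we have
$\Hc_n^f=\Gc_n$ and $\Phi^f=F\,T_{w_0}$, which is \eqref{Phi} in the classical case. Finally, put
\[
\eta_a=\frac{f(u)}{\ka_a^*-u^*}\,\prod_{b<a}A(\ka_b,u)\,\Big|_{u=\ka_a}.
\]

\begin{thm}\label{thm:idem}
The numbers $\eta_a$ are finite and nonzero, and in $\Hc_n^f$ we have
\[
F_\Uc\,Y_n(\ka_n)\cdots Y_1(\ka_1)=\eta_1\cdots\eta_n\;e_\Uc.
\]
Hence every limit or sequence of evaluations which takes $F$ to $F_\Uc$, in particular those of
Theorem~\ref{thm:ribbon}, takes $\Phi^f$ to $\eta_1\cdots\eta_n\,e_\Uc$.
\end{thm}

\begin{proof}
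Let $a$ be the $i$-th box of its diagonal. We count zeros and poles of $\prod_{b<a}A(\ka_b,u)$ at
$\ga(u)=\ga(\ka_a)$, using \eqref{A} and the variable $\ga(u)$. Off the main diagonals there are
$2i-1$ simple zeros and $i-1$ double poles. On an ordinary main diagonal there are $2i-2$ simple
zeros and $i-1$ double poles. On a special diagonal there are $i-1$ simple zeros and $i-1$ simple
poles. The function $f$ has a simple zero at $\ka_a$ in the last two cases and is nonzero in the
first. This proves the claim about $\eta_a$.

For the rest we follow the method of \cite{m,kms,jklmz}. The defining relations show that
$x_a^*T_a-T_ax_{a+1}^*$ equals $1+c_ac_{a+1}$ or $\ve\,(x_a^{-1}+c_ac_{a+1}x_a)$ in the respective
cases. On an element $y$ with $x_ay=\ka_ay$, this acts as $(x_a^*-u^*)\,\be_a(\ka_a,u)$. Therefore,
\[
(x_a^*-u^*)\,R_a(u,\ka_a)\,y=T_a\,(x_{a+1}^*-u^*)\,y.
\]
If $x_by=\ka_by$ for all $b<a$, then repeated use of this identity gives
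\begin{equation}\label{pass}
(x_1^*-u^*)\,R_1(u,\ka_1)\cdots R_{a-1}(u,\ka_{a-1})\,y=T_1\cdots T_{a-1}\,(x_a^*-u^*)\,y.
\end{equation}

Let $F_a$ and $\Phi_a$ be the functions \eqref{F} and \eqref{Phif} in the first $a$ variables, and let
$e_a$ be the idempotent defined by $\ka_1,\dots,\ka_a$. Conjugation by $T_1\cdots T_{a-1}$ raises
the indices of the generators of $\Gc_{a-1}$ by one. It takes $F_{a-1}$ to an element $F_{a-1}^+$
which commutes with $x_1$, and $F_a=R_{a-1}(u_{a-1},u_a)\cdots R_1(u_1,u_a)\,F_{a-1}^+$. Hence
\begin{equation}\label{rec}
\Phi_a=R_{a-1}(u_{a-1},u_a)\cdots R_1(u_1,u_a)\,Y_a(u_a)\,\Phi_{a-1}.
\end{equation}
By Theorem~\ref{thm:ribbon}(i), $\Phi_a$ can be evaluated in the order $u_1,\dots,u_a$. We prove by
induction that the value is $\eta_1\cdots\eta_a\,e_a$ and that $x_be_a=\ka_be_a$ for $b\le a$.

Take $y=(x_a^*-u^*)^{-1}e_{a-1}$ in \eqref{pass}. Using $f(x_1)=0$ and
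$R_b(v,u)R_b(u,v)=A(u,v)$, we get
\[
R_{a-1}(\ka_{a-1},u)\cdots R_1(\ka_1,u)\,Y_a(u)\,e_{a-1}
=f(u)\prod_{b<a}A(\ka_b,u)\cdot(x_a^*-u^*)^{-1}e_{a-1}.
\]
By \eqref{rec} and the induction hypothesis, the left hand side is regular at $u=\ka_a$. So the
resolvent on the right has at most a simple pole there. This means that $x_ae_a=\ka_ae_a$, and the
value of the right hand side is $\eta_ae_a$.
\end{proof}

For $\Sc_n$, our $e_\Uc$ is the idempotent of \cite[Prop.~2.2]{kms}, and
$\eta_1\cdots\eta_n=n!/g_\la$ by \eqref{kms}. In the quantum case, the function $\Phi$ of
\cite[Sec.~3]{jklmz} equals $T_{w_0}^{-1}\,\omega(F(u))$, where $\omega$ is the anti-automorphism
of $\Gc_n$ with $c_a\mapsto c_a$ and $T_a\mapsto T_a-\ve c_ac_{a+1}$. So all our results on the
existence and equality of limits of $F$ apply to that function as well.

\section{Non-tangential limits}
\label{sec:lim}

Put $\rho=\max_a|\ga(u_a)-\ga(\ka_a)|^{1/2}$. We say that $u\to\ka$ {\em non-tangentially} if
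the numbers $|\ga(u_a)-\ga(u_b)|/\rho^2$ with $a\ne b$ stay away from zero. An example is a
{\em generic arc}
\[
u_a=\ka_a+z_a\,t\quad\text{for special } a,\qquad u_a=\ka_a+z_a\,t^2\quad\text{otherwise},
\qquad t\to0,
\]
where $(z_1,\dots,z_n)$ avoids a proper algebraic subset. On such an arc, $\rho$ is comparable to $|t|$.
Fix any norm on $\Gc_n$.

\begin{thm}\label{thm:limit}
{\rm(i)} The function $F$ has a non-tangential limit at $\ka$ if and only if every diagonal of $\la$
has at most three boxes. In that case the limit is $F_\Uc$.

{\rm(ii)} Let $\la$ be a single shifted diagram. If it has at most four rows, then
$F(u)-F_\Uc=O(\rho^{\,1-\la_4})$ as $u\to\ka$ non-tangentially. If it has at least four rows, then
on a generic arc $\|F(u)-F_\Uc\|\ge C\rho^{\,1-\la_4}$ for some $C>0$ and all small $t$.
\end{thm}

\begin{proof}
We start with the upper bounds. Let $u\to\ka$ non-tangentially. Put $e=1$ for a special diagonal
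and $e=2$ for any other. If $a$ and $b$ lie on one diagonal, then \eqref{alga} and \eqref{A} give
\[
\al(u_a,u_b)=O(\rho^{-e}),\qquad A(u_a,u_b)=O(\rho^{-2e}),
\]
and the same holds with starred arguments. If $a$ and $b$ lie on adjacent diagonals, then
$A(u_a,u_b)=O(\rho^2)$. For the remaining pairs $A$ is bounded.

Let $w$ preserve the diagonals, and expand $\psi_w\xi$ as in the proof of Lemma~\ref{lem:psi}.
In every term, the $i$-th step involves two letters of the same colours as the $i$-th step of $w$.
In a term contributing to $E_u(\psi_w)$, the operators $\tau_a$ interchange each pair of letters an
even number of times. By \eqref{act}, every second interchange produces a factor $A$. So each step
accounts for $O(\rho)$ if its letters lie on adjacent diagonals, for $O(\rho^{-e})$ if they lie on
one diagonal, and for $O(1)$ otherwise. Since each diagonal belongs to $e$ chains, we obtain
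\begin{equation}\label{deg}
E_u(\psi_w)=O(\rho^{\,d(w)}),\qquad d(w)=\sum_k\de_k(w).
\end{equation}
Here $\de_k(w)$ is the number of pairs in $C_k$ with different contents inverted by $w$, minus the
number of inverted pairs in $C_k$ with equal contents.

After appending a fixed letter if necessary, a chain has the form $a_1b_1\dots a_rb_r$, where $r$ is
the length of its longer diagonal. Then $w$ acts by $a_i\mapsto a_{\pi(i)}$ and
$b_i\mapsto b_{\pi'(i)}$ with $\pi,\pi'\in\Sym_r$. Write $\de_k(w)=\de(\pi,\pi')$.

\begin{lemma}\label{lem:comb}
If exactly one of $\pi,\pi'$ is the identity, then $\de(\pi,\pi')\ge1$. For any $\pi$ and $\pi'$ we
have $\de(\pi,\pi')\ge0$ if $r\le3$, and $\de(\pi,\pi')\ge-1$ if $r=4$.
\end{lemma}

\begin{proof}
The number of pairs in which a letter $a$ precedes a letter $b$ is preserved. So the two kinds of
mixed inversions are equally numerous, and
\[
\de(\pi,\pi')=2\,K(\pi,\pi')-\inv\pi-\inv\pi',\qquad
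K(\pi,\pi')=\#\{(i,j):\ i\le j,\ \pi(i)>\pi'(j)\},
\]
where $\inv$ is the number of inversions. In particular,
$\de(\pi,1)=\de(1,\pi)=\sum_i|\pi(i)-i|-\inv\pi$. By the inequality of Diaconis and
Graham~\cite{dg}, this is at least the minimal number of transpositions with product $\pi$.
The first claim follows.

For each $j$, at least $j-\pi'(j)$ of the numbers $\pi(1),\dots,\pi(j)$ exceed $\pi'(j)$.
So $K(\pi,\pi')\ge K(1,\pi')$. Together with the first claim, this gives
\begin{equation}\label{low}
\de(\pi,\pi')\ge\min(0,\,1-\inv\pi).
\end{equation}

Next, $\de$ does not change if $\pi$ and $\pi'$ are both multiplied on the same side by the cycle
$(1\,2\dots r)$. To see this for one side, move $a_1$ and then $b_1$ to the end of the word,
keeping their images. Before the image of $a_1$ the two kinds of letters are equally numerous, and
after it there is one extra $b$. So the first move raises $\de$ by one. Before the image of $b_1$
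there is one extra $a$, and after it the two kinds are equally numerous. So the second move lowers
$\de$ by one. For the other side, use $\de(\pi^{-1},\pi'^{-1})=\de(\pi,\pi')$.

The double cosets of the cyclic group are represented by $123$ and $132$ for $r=3$, and by
$1234$, $1243$ and $2143$ for $r=4$. Hence in \eqref{low} we may assume that $\inv\pi\le1$ if
$r\le3$, and that $\inv\pi\le2$ if $r=4$.
\end{proof}

If $w\ne1$, then $w$ is nontrivial on some diagonal $k$ and trivial on the diagonal $k+1$, so that
$\de_k(w)\ge1$. Hence $d(w)\ge1$ when all diagonals have at most three boxes. A shifted diagram
with at most four rows has exactly $\la_4$ chains with $r=4$, so there $d(w)\ge1-\la_4$. Since
$m_1(u)-m_1(\ka)=O(\rho)$, relations \eqref{expand}, \eqref{m1} and \eqref{deg} prove the
convergence in (i) and the upper bound in (ii).

For the lower bounds we work on a generic arc. Consider first the function \eqref{F} in the
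variables of $j$ boxes of one diagonal. Each of its factors has a pole of order $e$ in $t$. The leading
coefficient has the form $\mu+\mu'c_ac_{a+1}$ with $\mu^2+\mu'^2\ne0$, so it is invertible.
Thus the product has a pole of order $e\binom j2$. By Lemma~\ref{lem:dual}, so does $E_u(h)$ for
some $h\in\Gc_j$.

Now choose disjoint groups of consecutive boxes on the diagonals, and let $I_k$ be the number of
pairs within the groups on the diagonal $k$. Reorder each chain $C_k$ so that the groups become
intervals, keeping the order on each diagonal, and suppose that this inverts $N_k$ pairs. Let $w$
be a permutation provided by $(*)$, and let $h$ be the product of the above elements over the groups.
By \eqref{mult} and \eqref{rearr}, for $h_0=\phi_{w^{-1}}h\phi_w$ the order of $E_u(h_0)$ in $t$ is
exactly
\begin{equation}\label{order}
\sum_k\,(2N_k-I_k-I_{k+1}).
\end{equation}
If some $N_k$ is positive, then $E^\circ(h_0)=0$ by \eqref{kill}. Writing $h_0=\sum_i g_iP_i(x)$
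with $g_i\in\Gc_n$, we then find that
\[
E_u(h_0)=\sum_i\big(E_u(g_i)-E^\circ(g_i)\big)P_i(u)+O(t).
\]
So if the number \eqref{order} is nonpositive, the order of $F(u)-F_\Uc$ in $t$ does not exceed it.

Take a shifted component whose fourth row has length $m\ge1$, and number its diagonals from $0$.
For $0\le k\le m$, let $p_k\in\{0,1,2,3\}$ be congruent to $k-m+3$ modulo $4$. For $k<m$, split
the first four boxes of the diagonal $k$ into groups of sizes $p_k$ and $4-p_k$. On the diagonal
$m$, take the first three boxes as one group. For $k<m$, reorder the beginning $abababab$ of
$C_k$ as follows:
\[
\begin{array}{c|c|c|c}
(p_k,p_{k+1})&\text{new order}&N_k&I_k+I_{k+1}\\ \hline
(0,1)&b\ aaaa\ bbb&4&6+3\\
(1,2)&a\ bb\ aaa\ bb&2&3+2\\
(2,3)&aa\ bbb\ aa\ b&2&2+3\\
(3,0)&aaa\ bbbb\ a&4&3+6
\end{array}
\]
For $k=m-1$ the third line applies; its last $b$ is not moved and may be absent. Each of these
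$m$ chains contributes $-1$ to \eqref{order}. In $C_m$, replace the beginning $ababa$ by
$b\,aaa\,b$, which contributes $4-3=1$. Leave the other chains unchanged. The total is $1-m$,
which proves the lower bound in (ii).

An ordinary component with a diagonal of at least four boxes contains a $4\times4$ square. Apply the
construction with $m=1$ to its diagonals $0,1,2$, and the transposed construction to its diagonals
$0,-1,-2$. The total \eqref{order} is then $0$.

Thus, whenever $\la$ has a diagonal of at least four boxes, $F$ does not tend to $F_\Uc$ on a
generic arc. On the other hand, take the tiling by rows and the arc in $Z$ with $t_i=i\,t^2$ for the
$i$-th ribbon. This arc is non-tangential, and $F$ tends to $F_\Uc$ on it by
Example~\ref{ex:outside}. So there is no non-tangential limit.
\end{proof}

Theorems~\ref{thm:idem} and \ref{thm:limit} give \eqref{tri}. They also show that, for shapes with
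at most three rows, \eqref{kms} holds for all $n!$ orders once the poles are discarded.

\begin{cor}\label{cor:any}
Suppose that every diagonal of $\la$ has at most three boxes. Put $y_a=u_a-\ka_a$ in the classical
case and $y_a=\log(u_a/\ka_a)$ in the quantum case. Taking the constant terms of the Laurent
expansions of $\Phi^f$ in $y_1,\dots,y_n$, one after another in any order, gives
$\eta_1\cdots\eta_n\,e_\Uc$. In particular, so does every order of evaluation which is well-defined.
\end{cor}

\begin{proof}
Give $y_a$ degree $1$ if $a$ is special and degree $2$ otherwise. Near $\ka$, the function $\Phi^f$
is a holomorphic function divided by a product of homogeneous linear forms $y_a\pm y_b$. Hence it is
a series of homogeneous rational functions. It converges to $\eta_1\cdots\eta_n\,e_\Uc$ on the arcs
$y_a=z_at^{\deg y_a}$ with generic $z_a$. So the components of negative degree vanish, and the
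component of degree zero is this constant. The components of positive degree have zero iterated
constant term.
\end{proof}

\begin{example}\label{ex:stair}
For $\Sc_{10}$, take the unbarred tableau of shape $(4,3,2,1)$ filled by rows. The groups in the
proof of Theorem~\ref{thm:limit} are $\{1,5\}$, $\{2,6,9\}$ and $\{8,10\}$. We may take
$1,5,3,4,2,6,9,7,8,10$ as the new order. The obstruction to convergence is the function
\[
\frac{A(u_2,u_3)\,A(u_2,u_5)\,A(u_7,u_9)\,A(u_8,u_9)}
{(u_1-u_5)(u_8-u_{10})(u_2-u_6)(u_2-u_9)(u_6-u_9)}.
\]
It vanishes under the evaluations \eqref{kms}. On a generic arc, its numerator and denominator both
have order $8$ in $t$.
\end{example}

\begin{remark}\label{rem:sym}
For the symmetric group and the Hecke algebra, omit the Clifford generators and all terms containing
them. Take $\ga(u)=u$, and $Q(\si)=\si$ or $Q(\si)=q^{2\si}$, respectively. Relations \eqref{tau}
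and \eqref{A} remain true, $\al(u,v)(u-v)$ is a polynomial, and there are no special boxes. The
proofs of Theorems~\ref{thm:ribbon} and \ref{thm:limit}(i) then apply unchanged. In particular, the
limit of the fusion function along a generic straight line through the contents is the usual
multiple of the idempotent if and only if the Young diagram does not contain the box $(4,4)$.
\end{remark}

\end{document}
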